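# Long-Range Dependent Traffic Originating in Lossless Acknowledgement Feedback

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove that acknowledgement feedback can turn Poisson arrivals of light-tailed files into asymptotically self-similar traffic, with no loss, timeout or retransmission. For an acknowledgement-driven protocol on a two-way link, we find the critical load and the exact tail exponent of the congestion duration. The tail is a power law on a whole interval of loads, and its exponent is exactly $-1$ at the critical load. On an explicit interval of stable loads the traffic is long-range dependent, and every Hurst parameter in $(1/2,1)$ occurs. Timer-driven transmission gives the critical exponent $-1/2$ and no long-range dependence.

## 1 INTRODUCTION

Measured network traffic is correlated over many time scales [19]. The standard explanation lies in the application layer: file sizes are heavy-tailed [9], and superposed heavy-tailed ON/OFF sources approach fractional Brownian motion [23]. Fukuda, Takayasu and Takayasu [13] proposed a second origin. They simulated TCP with exponential file sizes and, at a critical load, saw congestion durations with cumulative exponent near $-1$, even without packet loss. When a timer replaced the acknowledgement (ACK) as the trigger of transmission, the exponent became $-1/2$. They did not derive the exponent $-1$.

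Later work on the transport layer was largely negative. Self-similarity was also reported in the TCP simulations of [25], but analysis of timeouts and congestion avoidance gave correlations over only a finite range of scales [12, 16]; see the survey [8]. The proofs we know that a protocol creates power laws from light-tailed input rely on failures, namely restarts after loss [1, 17] or backoff after collisions [7]. We know of no proof that lossless feedback can do so.

In this paper we give such a proof for a protocol that sends its waiting data whenever an ACK returns. We obtain both exponents of [13] as theorems. We also show that the power law needs no tuning of the load, and that it produces true long-range dependence in a stable, stationary system.

The mechanism starts from the fact that ACKs queue behind reverse data, which Zhang, Shenker and Clark [26] studied together with the in-phase and out-of-phase modes of two-way traffic. Random switching between two such modes multiplies the backlog by a random factor. That random multiplication gives power tails is due to Kesten [18] and Goldie [14]; see also [22]. The closest queueing results concern polling systems whose parameters are redrawn at random [24], and branching processes in random environments [4]. Here all arrival and link rates are constant, and the protocol itself produces the multiplier.

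## 2 MODEL SETUP AND ANALYSIS METHOD

### 2.1 Model Setup

Two hosts are joined by a full-duplex link of rate 1 in each direction. Each has an unlimited FIFO transmit queue. Files arrive at the hosts as independent Poisson processes of rate $r$. Their sizes are i.i.d. and positive with all moments finite, for example exponential or constant. The load $\rho\in(0,1)$ is $r$ times the mean size.

Propagation delays and ACK lengths are zero. A host handles what it receives in order, and takes a fixed time $\tau>0$ to verify a block of data. The protocol has three rules.

- **R1.** After verifying a block, a host appends an ACK to its transmit queue.
- **R2.** On reading an ACK, a host appends a block containing all its waiting data, possibly none.
- **R3.** If an ACK is waiting when a verification ends, both tasks are due at once. We call this a *race*. Independently of the past, the block is appended first with probability $p\in(0,1)$, and otherwise the ACK is.

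R2 is essentially Nagle's rule [21] with no limit on the segment size. R3 models jitter in the order of two tasks.

We start at a race with both transmit queues empty. Let $A$ be the data waiting at the racing host, and $B$ the data at the other host. One of two kinds of *round* follows.

- **Serial round** (probability $p$). The ACK is held behind the block, so the other host stays silent. That host has a race after time $T=\tau+A$.
- **Parallel round** (probability $1-p$). The ACK leaves first, so both hosts send. The ACK of the shorter block arrives behind the longer block, by the time the latter is verified. Hence the sender of the shorter block has a race after time $T=\tau+\max(A,B)$. A fair coin breaks ties.

In both cases the transmit queues are then empty again. Write $S(t)$ for the data arriving at one host in time $t$. The state at the next race is

$$
(A',B')=\begin{cases}(B+S'(T),\,S(T))&\text{after a serial round},\\ (S'(T),\,S(T))&\text{after a parallel round},\end{cases}\tag{1}
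$$

where $S'$ is an independent copy of $S$. We call the system *stable* if the time between rounds that start in state $(0,0)$ has finite mean.

### 2.2 Analysis Method

A block of size $y>0$ keeps its transmit queue busy for exactly time $y$, and a gap of at least $\tau$ follows. So $y$ is the recurrent time of the queue, one of the two observables of [13]. The other is the length of a run of congested time bins, which differs from $y$ by at most two bins when bins are no wider than $\tau/2$. We therefore define the *congestion duration* $L$ through the limiting empirical distribution of the nonempty block sizes.

Let $I(t)$ and $D(t)$ be the data arriving and the data transmitted in $(0,t]$, summed over both hosts. Let $W(t)$ be the total data not yet transmitted, so that

$$D(t)=I(t)-W(t)+W(0).\tag{2}$$

The traffic is *long-range dependent with Hurst parameter* $H>1/2$ if, in the stationary regime, $\operatorname{Var}D(t)\sim\sigma^2t^{2H}$ with $0<\sigma<\infty$.

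Ignoring fluctuations and $\tau$ in (1), a parallel round of length $x$ followed by $k$ serial rounds leads to the state $\rho x(a_k,b_k)$, where

$$a_0=b_0=1,\qquad a_{k+1}=\rho a_k+b_k,\qquad b_{k+1}=\rho a_k .$$

The number $K$ of serial rounds between two parallel rounds has $P(K=k)=(1-p)p^k$. Define

$$M=\rho a_K,\qquad \Lambda(s)=EM^s=(1-p)\sum_{k\ge0}p^k(\rho a_k)^s .$$

Let $z$ be the positive root of $z^2=\rho(z+1)$. Put $\rho_c=1/(1+p)$, and let $\rho_*$ be the unique positive root of

$$p(1-p)\rho^3+(1+p)\rho^2+p\rho=1.\tag{3}$$

We use the following result [14, Theorem 2.3].

**Goldie's theorem.** Let $M>0$ and $X\ge0$ be independent, and let $\kappa>0$. Suppose that $EM^\kappa=1$, $EM^\kappa\log^+M<\infty$, and $\log M$ is nonarithmetic. Put $\phi(y)=P(X>y)-P(MX>y)$. If $\int_0^\infty y^{\kappa-1}|\phi(y)|\,dy<\infty$, then

$$\lim_{y\to\infty}y^\kappa P(X>y)=\frac{\int_0^\infty y^{\kappa-1}\phi(y)\,dy}{EM^\kappa\log M},$$

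and the denominator is positive and finite.

Below, $C$ denotes a finite constant that may depend on the model parameters and on the moment order in use.

## 3 TRANSPORT LAYER EFFECT

### 3.1 The Feedback Multiplier

We first describe $M$, and then show that it governs the actual process.

**Lemma 1.**

1. We have $0<b_k\le a_k$ and $z^k\le a_k\le(1+1/z)z^k$, and $\log M$ is nonarithmetic.
2. If $\rho\le1/2$, then $M\le3/4$.
3. There is $\rho_0\in(1/2,1)$ such that, for $1/2<\rho<\rho_0$, the equation $\Lambda(\kappa)=1$ has a unique positive root. It satisfies $pz^\kappa<1$, and $\Lambda<1$ on $(0,\kappa)$. The map $\rho\mapsto\kappa$ is a continuous decreasing bijection from $(1/2,\rho_0)$ onto $(0,\infty)$.
4. We have $\kappa=1$ at $\rho_c$ and $\kappa=2$ at $\rho_*$.

*Proof.* (1) The recursion gives $0<b_k\le a_k$ and $za_k+b_k=(z+1)z^k$, hence the bounds. For $k\ge1$ we have $a_{k+1}=\rho(a_k+a_{k-1})$. The characteristic roots are $z$ and $-\rho/z$, and $\rho<z<1+\rho$. Thus

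$$a_{k+1}-za_k=(1+\rho-z)(-\rho/z)^k\ne0 .$$

So $\log(a_{k+1}/a_k)$ converges to $\log z$ without ever equalling it. This is impossible within a lattice.

(2) By induction, $a_k\le3/2$.

(3) Each $\rho a_k$ is continuous and strictly increasing in $\rho$, and by (1) so is $E\log M$. The latter is negative at $1/2$ and positive at $1$. Let $\rho_0$ be its zero.

For $1/2<\rho<\rho_0$ we have $z>1$. By (1), $\Lambda(s)$ is finite exactly when $pz^s<1$, and it diverges as $pz^s\uparrow1$. It is strictly convex with $\Lambda(0)=1$ and $\Lambda'(0)<0$. This gives the root, which decreases strictly in $\rho$ because $\Lambda$ increases.

For fixed $s>0$, the value $\Lambda(s)\in(0,\infty]$ is continuous in $\rho$. It is below 1 at $\rho=1/2$ and above 1 at $\rho=1$, so it equals 1 somewhere. Jensen's inequality puts that load below $\rho_0$. The map is therefore onto, and being monotone, it is continuous.

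(4) Let $U=\sum p^ka_k$ and $Y=\sum p^kb_k$ at the load where $\kappa=1$. The recursion gives $Y=1+p\rho U$ and $U=(1+p)Y$. The equation $(1-p)\rho U=1$ gives $Y=1/(1-p)=\rho U$. Hence $\rho(1+p)=1$.

Now let $U,V,Y$ be the sums of $p^ka_k^2$, $p^ka_kb_k$, $p^kb_k^2$ at the load where $\kappa=2$. Then

$$Y=1+p\rho^2U,\qquad V=Y+p\rho V,\qquad U=(1+p)Y+2p\rho V .$$

The equation $(1-p)\rho^2U=1$ gives $Y=\rho^2U$. Hence $1=\rho^2\{1+p+2p\rho/(1-p\rho)\}$, which is (3). ∎

In particular, $1/2<\rho_*<\rho_c<\rho_0<1$.

A *cycle* consists of $K$ serial rounds and the parallel round after them. Start a cycle just after a parallel round of length $x\ge\tau$. Let $(A_k,B_k)$ be the state after $k$ serial rounds, and put

$$\Psi(x)=\tau+\max(A_K,B_K),\qquad R=(A_K,B_K)-\rho x(a_K,b_K).$$

The lengths of successive parallel rounds form a Markov chain $X_j$, with transition $x\mapsto\Psi(x)$.

**Lemma 2.** Let $s>0$ satisfy $pz^s<1$, and put $\delta(s)=\min(s,1)/2$. For $x\ge\tau$,

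$$E|R|^s\le Cx^{s/2},\qquad E\sum_{k\le K}(A_k+B_k)^s\le Cx^s,\tag{4}$$

$$E|\Psi(x)^s-(Mx)^s|\le Cx^{s-\delta(s)}.\tag{5}$$

*Proof.* Choose $\max(z,1)<\zeta_1<\zeta$ with $p\zeta^s<1$, and an even integer $m\ge s$. Write $\|\cdot\|$ for the $L^m$ norm. The cumulants of $S(t)$ are proportional to $t$, so $\|S(t)-\rho t\|\le C\sqrt t$ for $t\ge\tau$. Conditioning on $T$ gives $\|S(T)-\rho T\|\le C\|T\|^{1/2}$.

Condition on the rounds being serial, which does not affect the arrivals, and set

$$e_k=z\|A_k-\rho xa_k\|+\|B_k-\rho xb_k\|.$$

Then $e_0\le C\sqrt x$. By (1) and $\rho(z+1)=z^2$,

$$e_{k+1}\le ze_k+C(1+xz^k+e_k)^{1/2}\le\zeta_1e_k+C\zeta_1^k\sqrt x .$$

Hence $e_k\le C\zeta^k\sqrt x$. Taking $s$-th powers and summing with weights $p^k$ proves (4).

Since $a_K\ge b_K$, the difference $R'=\Psi(x)-Mx$ satisfies $E|R'|^s\le Cx^{s/2}$. For $s\le1$, (5) follows from $|\Psi^s-(Mx)^s|\le|R'|^s$. For $s>1$, use

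$$|\Psi^s-(Mx)^s|\le C\big(|R'|^s+|R'|(Mx)^{s-1}\big)$$

and Hölder's inequality. ∎

### 3.2 Congestion Duration

**Theorem 1.** The system is stable if and only if $\rho<\rho_c=1/(1+p)$. For $\rho<\rho_0$, the empirical distribution defining $L$ converges almost surely. If $\rho\le1/2$, all moments of $L$ are finite. If $1/2<\rho<\rho_0$, then

$$P(L>y)\sim c\,y^{-\kappa},\qquad 0<c<\infty .$$

In particular, $P(L>y)\sim c/y$ at the critical load, for every $p$, $\tau$ and file size distribution of Section 2.1.

*Proof.* **Step 1: stationarity.** If $\Lambda(s)<1$, then (5) gives

$$E\Psi(x)^s\le\theta x^s+C\quad\text{for some }\theta<1.\tag{6}$$

From any $x\le x_0$, the chain $X_j$ jumps to $\tau$ with probability at least $(1-p)e^{-2rx_0}$. By the drift criterion [20, Chapters 11 and 14], it is positive Harris recurrent, and its stationary variable $X$ has $EX^s<\infty$. This holds for all $s>0$ if $\rho\le1/2$, and for $0<s<\kappa$ if $1/2<\rho<\rho_0$. Also $X$ is unbounded, because the input is Poisson.

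**Step 2: the tail of $X$.** Let $1/2<\rho<\rho_0$. Choose $s'>\kappa$ with $pz^{s'}<1$ and $s'-\delta(s')<\kappa$. The variable $\Psi(X)$ has the law of $X$, and $M$ is independent of $X$. By (5), for $0<s\le s'$,

$$\int_0^\infty y^{s-1}|\phi(y)|\,dy\le s^{-1}E|\Psi(X)^s-(MX)^s|\le C\,EX^{s-\delta(s)}<\infty .$$

So $J(s)=\int_0^\infty y^{s-1}\phi(y)\,dy$ is differentiable on $(0,s')$. Goldie's theorem gives

$$y^\kappa P(X>y)\to c_0=J(\kappa)/\Lambda'(\kappa).$$

**Step 3: $c_0>0$.** We use a Mellin transform argument in the spirit of [6]. For $0<s<\kappa$,

$$(1-\Lambda(s))\,EX^s=sJ(s).$$

Suppose $J(\kappa)=0$. Since $\Lambda'(\kappa)>0$, the moments $EX^s$ stay bounded as $s\uparrow\kappa$, and so $EX^\kappa<\infty$.

Take $\beta\in(\kappa-\delta(\kappa),\kappa)$ and $g(x)=x^\kappa-x^\beta$. By (5),

$$Eg(\Psi(x))-g(x)\ge(1-\Lambda(\beta))x^\beta-Cx^{\kappa-\delta(\kappa)}-Cx^{\beta-\delta(\beta)} .$$

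This is positive for all $x$ above some $x_0\ge1$. Put $f=(g-g(x_0))_+$, which vanishes for $x\le x_0$. Jensen's inequality gives $Ef(\Psi(x))\ge f(x)$ for all $x$, strictly for $x>x_0$. As $Ef(X)<\infty$ and $X$ is stationary, we get $P(X>x_0)=0$. This contradicts Step 1.

**Step 4: block sizes.** Start a cycle from $X$, and let $(A,B)=(A_K,B_K)$. Its law is $\sum_k(1-p)p^k\eta_k$, where $\eta_k$ is the law after $k$ serial rounds. This law is stationary for (1). Indeed, a serial round sends $\eta_k$ to $\eta_{k+1}$. A parallel round from $(A,B)$ has length distributed as $X$, and so yields $\eta_0$.

By Step 1, the chain (1) reaches $(0,0)$ almost surely from every state. Each round sends a block of size $A$ and, with probability $1-p$, also one of size $B$. The ergodic theorem therefore gives

$$P(L>y)=\frac{P(A>y)+(1-p)P(B>y)}{P(A>0)+(1-p)P(B>0)}.\tag{7}$$

Since $\tau+\max(A,B)$ has the law of $X$, this settles the case $\rho\le1/2$.

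For $\rho>1/2$, write $(A,B)=\rho X(a_K,b_K)+R$. By (4), $E|R|^{s'}\le C\,EX^{s'/2}<\infty$, so $P(|R|>t)=o(t^{-\kappa})$. Now condition on $K$ and use dominated convergence, as in Breiman's lemma [5]. For every $\varepsilon>0$ we obtain weak convergence on $\{a+b\ge\varepsilon\}$:

$$\nu_t:=t^\kappa P\big((A,B)/t\in\cdot\big)\ \longrightarrow\ \nu:=c_0\int_0^\infty P\big(\rho x(a_K,b_K)\in\cdot\big)\,\kappa x^{-\kappa-1}dx.\tag{8}$$

Thus $y^\kappa P(A>y)\to c_0$ and $y^\kappa P(B>y)\to c_0E(\rho b_K)^\kappa\le c_0$. With (7), this proves the tail formula.

**Step 5: stability.** If $\rho<\rho_c$, then $\Lambda(1)<1$. The stationary round length therefore has $ET\le EX<\infty$. The mean time between visits to $(0,0)$ is $ET/P(A=B=0)$, which is finite.

Conversely, suppose the system is stable. Each round lasts at least $\tau$, so the occupation measure between visits to $(0,0)$ yields a stationary law with $ET<\infty$. Taking means in (1) gives $EB=\rho ET$ and $EA=pEB+\rho ET$. Hence

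$$ET\ge\tau+EA=\tau+\rho(1+p)ET,$$

which forces $\rho<\rho_c$. ∎

The proof explains why the critical exponent does not depend on the parameters. Stability is lost when $EM=1$, and this is the equation $\kappa=1$.

### 3.3 Long-Range Dependence

Heavy-tailed durations need not imply long-range dependence, so we treat the traffic separately. For $\rho<\rho_c$, let $P^0$ be the law under which the rounds are stationary and one starts at time 0. Put $\mu=E^0T$. The time-stationary law $P$ is given by the Palm inversion formula [3]:

$$E\,\Phi=\mu^{-1}E^0\int_0^T\Phi(\text{process shifted by }u)\,du.\tag{9}$$

The length $T$ is determined at the start of the round, so the input after time 0 is still compound Poisson under $P$.

**Theorem 2.** If $\rho_*<\rho<\rho_c$, the stationary traffic satisfies

$$\operatorname{Var}D(t)\sim\sigma^2t^{2H},\qquad H=\frac{3-\kappa}{2},\qquad0<\sigma<\infty .$$

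As $\rho$ increases from $\rho_*$ to $\rho_c$, the parameter $H$ increases continuously from $1/2$ to $1$.

*Proof.* Here $1<\kappa<2$, and the last assertion follows from Lemma 1. Put $v(t)=E(W(t)-W(0))^2$. The increment $W(t)-W(0)$ is integrable and $W$ is stationary, so the increment has mean zero. By (2), $ED(t)=2\rho t$ and

$$\big|\sqrt{\operatorname{Var}D(t)}-\sqrt{v(t)}\big|\le C\sqrt t.\tag{10}$$

We show that $t^{\kappa-3}v(t)$ has a finite positive limit.

**Step 1: bounds.** Let $Z$ be the value of $A+B$ at the start of the round in progress at time 0. Under $P^0$ we have $T\le\tau+Z$, and $W(u)\le Z+I(u)$ within the round. Also $P^0(Z>y)\le Cy^{-\kappa}$. By (9), for $y\ge1$,

$$E[W(0)^2;Z<y]\le C\,E^0[(\tau+Z)^3;Z<y]\le Cy^{3-\kappa},\tag{11}$$

$$P(Z\ge y)\le C\,E^0[\tau+Z;Z\ge y]\le Cy^{1-\kappa}.$$

Consequently

$$E\min(W(0),y)^2\le Cy^{3-\kappa},\qquad P(W(0)>y)\le Cy^{1-\kappa}.\tag{12}$$

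**Step 2: fluid limit.** Start a round in state $t(\alpha_t,\beta_t)$, where $(\alpha_t,\beta_t)\to(a,b)$ as $t\to\infty$. Let $w$ be the total backlog of the fluid system started at $(a,b)$. This system has the same race outcomes, but $\tau=0$ and inputs of constant rate $\rho$.

Each fluid cycle after the first multiplies the length $x_j$ of the parallel round by an independent copy of $M$. Since $EM<1$, the fluid rounds have finite total length and their backlogs tend to zero, almost surely. Set $w=0$ afterwards.

We claim that $W(t\,\cdot)/t\to w$ in probability, uniformly on each interval $[0,u_0]$. Up to the end of the $j$-th parallel round, this follows by induction over the rounds from (1) and the law of large numbers for the input.

To control later times, fix $s\in(1,\kappa)$ and restart after a parallel round of length $x$. Time $u_0t$ covers at most $n_t=\lceil u_0t/\tau\rceil+1$ rounds. During round $n$ we have $W\le Z_n+Z_{n+1}$, where $Z_n$ is the total backlog at the start of that round. By (4) and (6),

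$$E\sum_{n\le n_t}Z_n^s\le C\sum_{i\le n_t}EX_i^s\le C(x^s+n_t).$$

Hence, for $\eta>0$,

$$P\Big(\sup_{u\le u_0t}W(u)>\eta t\Big)\le\frac{C(x^s+n_t)}{(\eta t)^s}.$$

When $x/t\to x_j$, the right side tends to $C(x_j/\eta)^s$, because $s>1$. Since $x_j\to0$ almost surely, the claim follows on letting $j\to\infty$.

**Step 3: large backlogs.** For bounded continuous $F$, define

$$G_t(a,b)=E\Big[\int_0^{T/t}F\Big(\frac{W(tu)}t,\frac{W(tu+t)}t\Big)du\ \Big|\ \text{a round starts at time 0 in state }(ta,tb)\Big].$$

By Step 2, $G_t(\alpha_t,\beta_t)\to G(a,b)$ whenever $(\alpha_t,\beta_t)\to(a,b)$, where $G$ is the corresponding fluid expression. Moreover $|G_t(a,b)|\le(\tau/t+a+b)\sup|F|$. Since $\kappa>1$, this bound is uniformly integrable under $\nu_t$ on $\{a+b\ge\varepsilon\}$. So (8), (9) and the extended continuous mapping theorem give

$$t^{\kappa-1}E\Big[F\Big(\frac{W(0)}t,\frac{W(t)}t\Big);Z\ge\varepsilon t\Big]=\frac1\mu\int_{a+b\ge\varepsilon}G_t\,d\nu_t\ \longrightarrow\ \frac1\mu\int_{a+b\ge\varepsilon}G\,d\nu.\tag{13}$$

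**Step 4: truncation.** Fix $h\ge1$ and put $V_u=\min(W(u),ht)$. If $I(t)\le3t$, then $|W(t)-W(0)|\le3t$. Otherwise $|W(t)-W(0)|\le I(t)\le3(I(t)-2\rho t)$. By (12),

$$0\le v(t)-E(V_t-V_0)^2\le18t^2P(W(0)>ht)+Ct\le Ch^{1-\kappa}t^{3-\kappa}+Ct .$$

Stationarity gives $E(V_t-V_0)^2=2E[V_0(V_0-V_t)]$. By (11), (12) and the Cauchy–Schwarz inequality, the event $\{Z<\varepsilon t\}$ contributes at most $C(\varepsilon h)^{(3-\kappa)/2}t^{3-\kappa}$ to this in absolute value, once $\varepsilon t\ge1$. The contribution of $\{Z\ge\varepsilon t\}$, divided by $t^{3-\kappa}$, converges by (13).

Thus $t^{\kappa-3}v(t)$ is bounded for large $t$, and its upper and lower limits differ by at most

$$Ch^{1-\kappa}+C(\varepsilon h)^{(3-\kappa)/2}.$$

Letting $\varepsilon\to0$ and then $h\to\infty$ shows that the limit exists.

**Step 5: positivity.** By (9), the interval $(0,t]$ lies inside the transmission of a serial round with probability $\mu^{-1}pE^0(A-t)_+$. For large $t$ this is at least $c't^{1-\kappa}$, with $c'>0$. On this event $D(t)=t$. Hence

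$$\operatorname{Var}D(t)\ge c'(2\rho-1)^2t^{3-\kappa}.$$

Together with (10), this completes the proof. ∎

**Corollary.** Let $\rho_*<\rho<\rho_c$. As the bin width $t$ tends to infinity, the lag-$n$ autocorrelation of the binned traffic tends to

$$\tfrac12\{(n+1)^{2H}-2n^{2H}+(n-1)^{2H}\}.$$

For independent copies $D_1,\dots,D_N$ of the traffic, the process

$$u\mapsto\frac1{\sigma\sqrt N\,t^H}\sum_{i=1}^N\big(D_i(tu)-2\rho tu\big)$$

converges in finite-dimensional distributions to fractional Brownian motion, as $N\to\infty$ and then $t\to\infty$.

*Proof.* Since $D$ has stationary increments, its covariances are determined by its variance function. Apply the central limit theorem and Theorem 2. ∎

The order of limits is that of [23], and it matters. The large variance comes from rare long rounds, and by (2) a single link still obeys a central limit theorem at scale $\sqrt t$.

For $p=1/2$, the power law begins at load $1/2$, long-range dependence begins at $\rho_*\approx0.640$, and the critical load is $2/3$.

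### 3.4 Effect of Buffer Capacity

Theorem 2 uses unlimited storage. The next bound, related to the queueing examples of [10], shows that this is necessary for any protocol.

**Proposition 3.** Consider any system satisfying (2), with compound Poisson input of finite variance, bounded output rate and stationary backlog $W\ge0$. If $EW^\gamma<\infty$ for some $0<\gamma\le1$, then $\operatorname{Var}D(t)=O(t^{2-\gamma})$.

*Proof.* Let $\ell$ exceed both the maximal output rate and twice the mean input rate. If $I(t)\le\ell t$, then

$$|W(t)-W(0)|\le\min\{\ell t,\max(W(0),W(t))\}.$$

Otherwise $|W(t)-W(0)|\le I(t)\le2(I(t)-EI(t))$. Thus $v(t)\le2(\ell t)^{2-\gamma}EW^\gamma+Ct$, and (2) gives the result. ∎

Hence a Hurst parameter $H>1/2$ forces every backlog moment of order above $2-2H$ to be infinite. In our system $2-2H=\kappa-1$, and by (12) every moment of lower positive order is finite. The protocol therefore attains the best possible moment threshold for its Hurst parameter.

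### 3.5 Effect of Protocol Components

We now remove each ingredient in turn.

**Timer-driven transmission.** Replace R2 by a timer that releases a block every $\Delta>\tau$ time units. Each transmit queue is then a D/G/1 queue, to which classical results apply. Up to an error of $\Delta$, a busy period lasts $\Delta$ times the first index at which a random walk with steps $S(\Delta)-\Delta$ becomes nonpositive.

For $\rho<1$, this index and the stationary backlog have all moments finite [15, Chapter 3; 2, Section X.2]. Proposition 3 then gives $\operatorname{Var}D(t)=O(t)$. At the critical load $\rho=1$, the steps have mean zero and finite variance. The busy period then has tail asymptotic to a positive constant times $y^{-1/2}$ [11, Sections XII.7 and XVIII.5].

**ACK always first.** Keep the feedback but set $p=0$. Then $K=0$ and $M=\rho$. Steps 1 and 4 of Theorem 1 show that all moments of $L$ are finite for every $\rho<1$. A fixed order for the two tasks, with the ACK first, removes the power law.

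## 4 CONCLUDING REMARKS

We have proved that lossless acknowledgement feedback can create long-range dependence from Poisson, light-tailed input. The two critical exponents reported in [13] both arise in our model, for different reasons. With a timer, the backlog changes additively, and a critical random walk gives $-1/2$. With feedback, it changes multiplicatively, and the condition $EM=1$ gives $-1$. The feedback power law holds on an interval of loads, and the Hurst parameter rises to 1 as the critical load is approached.

Our protocol is an idealization, with unlimited blocks, equal loads and no propagation delay. We have not shown that this mechanism is the one operating in the TCP Reno simulations of [13]. Nor is there a conflict with the finite-range results of [12, 16], since a cap on the block size would cut off the power law. Extending the analysis to propagation delay and to sliding windows remains open.
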